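\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\dom}{dom}
\newcommand{\tp}{\operatorname{tp}_{\exists}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\dg}[1]{\mathbf{#1}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\fin}{\mathrm{fin}}

\begin{document}

\title{Belligerent Trees and the Complements of Lower Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Slaman and Wehner showed that the nonzero Turing degrees form the degree spectrum of a countable structure. Kalimullin's problem asks for which degrees $\dg a$ the same is true of $\{\dg x:\dg x\nleq\dg a\}$. For $\dg 0'\le\dg a\le\dg 0''$, Andrews, Cai, Kalimullin, Lempp, Miller, and Montalb\'an proved that $\dg a'=\dg 0''$ is sufficient and that $\dg a''=\dg 0'''$ is necessary.

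We introduce a coding tool, the Belligerent Tree Theorem, which parallels the compression of complexity behind the jump inversions of Harrison-Trainor and of Andrews, Gonzalez, and Zhu. It lets $\Sigma^0_3$ information control the existential types of a tree, with an effect that every copy reveals without a jump.

We use it to settle Kalimullin's problem on the interval $[\dg 0',\dg 0'']$, where the answer is exactly the degrees with $\dg a''=\dg 0'''$. The characterization extends to all ideals generated by $\dg 0'$ and a uniformly $\dg 0''$-computable sequence. Below $\dg 0'$, we show that every low$_2$ degree has the property, but that some degree does not. The latter example shows that the hypotheses of the coding tool are sharp.
\end{abstract}

\maketitle

{\small\noindent\textbf{\textit{Keywords-}} Degree spectra, Slaman--Wehner theorem, Turing ideals, Jump inversion}

\section{Introduction}

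One way to measure the information in a mathematical object is to ask what a person must know in order to build it. Often the answer is a particular piece of data. Given a set $S$ of primes, consider the subgroup of $\mathbb Q$ generated by $1$ and the fractions $1/p$ for $p\in S$. Anyone who can list $S$ can build this group, and anyone holding a copy of the group can list $S$. Computable structure theory records such facts in the \emph{degree spectrum} of a countable structure, the set of Turing degrees that compute a copy of it.

Some structures ask for no data in particular, and yet cannot be built from nothing. Slaman \cite{Sla98} and Wehner \cite{Weh98} found structures whose degree spectrum is the set of all nonzero degrees. Any information at all suffices to build them, as long as a computer does not already have it. It is natural to replace the computer by an oracle, and to ask for a structure that can be built by exactly those who know something the oracle does not.

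\begin{defn}
A Turing degree $\dg a$ is a \emph{Kalimullin degree} if $\{\dg x:\dg x\nleq\dg a\}$ is the degree spectrum of a countable structure.
\end{defn}

Relativizing the Slaman--Wehner theorem does not produce such a structure, because it says nothing about the degrees incomparable with $\dg a$. Kalimullin showed that low degrees and c.e.\ degrees have the property \cite{Kal07,Kal08a}, and that some degree below $\dg 0''$ does not \cite{Kal08b}. His problem of determining which degrees have it is recorded by Greenberg, Montalb\'an, and Slaman \cite[Section 1]{GMS}. They also ask, more generally, which countable ideals have a degree spectrum as their complement.

The closest earlier work is that of Andrews, Cai, Kalimullin, Lempp, Miller, and Montalb\'an \cite{ACKLMM}. They proved that a degree $\dg a\in[\dg 0',\dg 0'']$ is a Kalimullin degree if $\dg a'=\dg 0''$, and is not one if $\dg a''>\dg 0'''$. This leaves undecided the degrees that are low$_2$ but not low over $\dg 0'$. Our first theorem closes that gap, and our second concerns the degrees below $\dg 0'$.

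\begin{thm}\label{MainAbove}
Let $\dg 0'\le\dg a\le\dg 0''$, and let $I$ be an ideal generated by $\dg 0'$ and the degrees of a uniformly $\dg 0''$-computable sequence of sets. Then
\begin{itemize}
\item $\dg a$ is a Kalimullin degree if and only if $\dg a''=\dg 0'''$ (Corollary~\ref{interval});
\item the complement of $I$ is a degree spectrum if and only if a single $\dg 0''$-computable function dominates every function whose degree is in $I$ (Theorem~\ref{ideals}).
\end{itemize}
\end{thm}

\begin{thm}\label{MainBelow}
Among the degrees below $\dg 0'$,
\begin{itemize}
\item every low$_2$ degree is a Kalimullin degree (Theorem~\ref{lowtwo});
\item some degree is not a Kalimullin degree, although it has the same jump as one that is (Theorem~\ref{deltatwo}).
\end{itemize}
\end{thm}

To our knowledge, no counterexample below $\dg 0'$ was previously known. The second item also shows that no condition on jumps can extend the criterion of Theorem~\ref{MainAbove} to all degrees below $\dg 0''$. We do not characterize the Kalimullin degrees outside $[\dg 0',\dg 0'']$, and that part of the problem remains open.

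The coding in the positive results parallels an idea of Harrison-Trainor \cite{HT}, which Andrews, Gonzalez, and Zhu \cite{AGZ} carried through the computable ordinals under the name of belligerent jump inversion. Their constructions compress complexity: information at level $2\alpha+1$ decides a feature of a structure at level $\alpha+1$. The jumps that seem to vanish are paid back as an oracle needed to interpret the feature. In the first nontrivial case, a $\Sigma^0_3$ fact is coded and the price is the oracle $\dg 0'$. This suits Kalimullin's problem well. When $\dg a\le\dg 0''$ and $\dg a''=\dg 0'''$, the $\dg a$-computable sets can be listed so that avoiding the $n$th one is a $\Sigma^0_3$ event. When $\dg a\ge\dg 0'$, the price is one that $\dg a$ can already pay.

The inversion theorems themselves do not serve here. They recover the coded object only from a jump of a copy, whereas we must separate $\dg a$ from larger degrees with the same jump. We obtain a similar compression in a different kind of structure. The result is stated informally here and formally as Theorem~\ref{tree}.

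\begin{thm}[Belligerent Tree Theorem]
Suppose that a class of degrees, other than the class of all degrees, is closed downward and under joining with $\dg 0'$. Suppose also that the sets it contains form an effective $F_\sigma$ class relative to $\dg 0''$. Then its complement is the degree spectrum of a tree with two colors.
\end{thm}

The colors along any path through the tree spell out a set that lies outside the class, so reading the tree takes no jump. To build the tree, an oracle temporarily forces all descendants of a node to display some of its own bits. It releases them when the approximation to a $\Sigma^0_3$ fact says so. If infinitely many bits were never released, then a member of the class could recover the oracle, using $\dg 0'$ to find where the bits are.

Feeding the bits of an oracle into a construction until a diagonalization succeeds is the device of Wehner \cite{Weh98}, and Hirschfeldt \cite{Hir06} used it with trees. Letting the enumeration of a c.e.\ set erase earlier coding is in the spirit of Kalimullin's treatment of the c.e.\ degrees \cite{Kal08a}. What is new is that we diagonalize against a closed class, by a restriction shared among all descendants of a node. We never need to know whether a particular computation from $\dg a$ halts, and this is why lowness can be weakened to low$_2$-ness.

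There are four further sections. Section~2 gives background and the formal statement of the coding tool. Section~3 proves the limiting results, which build copies of a structure from its existential types. Section~4 constructs belligerent trees. Section~5 derives the theorems above and shows that the tool is optimal.

\section{Background and Notation}

We follow \cite{Soa87} for computability theory and \cite{Mon21} for computable structure theory. We write $\Phi_e$ for the $e$th Turing functional and $W_e$ for the $e$th c.e.\ set. A function $h$ \emph{dominates} $g$ if $g(s)\le h(s)$ for all but finitely many $s$. An \emph{ideal} is a nonempty set of degrees closed downward and under joins.

\subsection{Degree spectra and existential types}
Structures are countable and have computable languages. Every structure has the same degree spectrum as some graph on $\omega$ \cite[Chapter VI]{Mon21}. So to show that a set of degrees is not a degree spectrum, we need only consider graphs.

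The \emph{existential type} $\tp(\bar a)$ of a tuple is the set of finitary existential formulas it satisfies. It is c.e.\ in every copy of the structure. We say that a structure has \emph{c.e.\ types} if each $\tp(\bar a)$ is c.e., with no uniformity required. The following fact is well known.

\begin{lem}\label{cetypes}
If the degree spectrum of a structure omits only countably many degrees, then the structure has c.e.\ types.
\end{lem}

\begin{proof}
Let $T=\tp(\bar a)$. For all but countably many $X$ there is an $i$ with $T=W_i^X$. By the Baire category theorem, there are $i$ and a string $\tau$ such that every extension of $\tau$ extends to an $X$ with $T=W_i^X$. Then $T=\bigcup_{\rho\supseteq\tau}W_i^\rho$.
\end{proof}

We need the following theorem only in the case $\dg a=\dg 0''$.

\begin{thm}[\cite{ACKLMM}]\label{known}
If $\dg 0'\le\dg a\le\dg 0''$ and $\dg a''>\dg 0'''$, then $\dg a$ is not a Kalimullin degree.
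\end{thm}

\subsection{Jump inversion}
Classical jump inversion will be used in one application.

\begin{thm}[\cite{GHKMMS}]\label{friendly}
For every computable successor ordinal $\alpha$ and every graph $\mc G$, there is a structure $\mc G^*$ such that a set $X$ computes a copy of $\mc G^*$ if and only if $X^{(\alpha)}$ computes a copy of $\mc G$.
\end{thm}

The Belligerent Pairs Theorem of \cite{AGZ}, whose finite case is from \cite{HT}, codes about twice as many jumps. For a $\Sigma^0_{2\alpha+1}$ set $S$, it gives two computable structures that differ on an infinitary $\Sigma_{\alpha+1}$ sentence. It also gives a computable sequence whose $i$th term is a copy of the first if $i\in S$ and of the second otherwise. For $\alpha=1$, the sentence can be taken to be computable from $\dg 0'$. This case is analogous to our construction, but our proofs do not invoke it.

\subsection{Formal Statement of the Belligerent Tree Theorem}
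A subset of $2^\omega$ is a $\Pi^0_1(Y)$ class if it is the set of paths through a $Y$-computable binary tree. It is a $\Sigma^0_2(Y)$ class if it is the union of a uniform sequence of $\Pi^0_1(Y)$ classes. A \emph{colored tree} is a rooted tree of height at most $\omega$ whose nodes other than the root are colored $0$ or $1$. Its language has symbols for the root, the child relation, and the colors.

\begin{thm}[Belligerent Tree Theorem]\label{tree}
Let $V$ be a c.e.\ set, and let $\mc F\subsetneq 2^\omega$ satisfy the following:
\begin{enumerate}
\item $\mc F$ is a $\Sigma^0_2(V')$ class;
\item if $Z\in\mc F$ and $X\le_T Z\oplus V$, then $X\in\mc F$.
\end{enumerate}
Then there is a colored tree $\mc M$ such that a set $X$ computes a copy of $\mc M$ if and only if $X\notin\mc F$. The copy is obtained uniformly from $X$.

More generally, if $V$ is c.e.\ in a set $Y\le_T V$, then the conclusion holds for all $X\ge_T Y$, with the copy obtained uniformly from $X\oplus Y$.
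\end{thm}

The version in the introduction is the case $V=\emptyset'$.

\section{Computability of Copies from Existential Types}

By Lemma~\ref{cetypes}, any structure relevant to Kalimullin's problem has c.e.\ types. This section gives two ways to turn that fact into additional copies of the structure.

The first is a uniform form of Theorem~\ref{known} for $\dg a<\dg 0''$, in which one function serves for all oracles. The uniformity is what we need for ideals. The use of an escaping function to outwait an approximation is standard; compare the construction of prime models in \cite{CHKS}.

\begin{thm}\label{escape}
Let $\mc G$ be a graph with c.e.\ types that has a copy computable from a set $C$ with $C''\le_T\emptyset''$. There is an $h\le_T\emptyset''$ such that every $Y\ge_T\emptyset'$ that computes a function not dominated by $h$ computes a copy of $\mc G$.
\end{thm}

\begin{proof}
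Assume that $\mc G$ is itself $C$-computable with domain $\omega$. Let $e(\bar a)$ be the least c.e.\ index of $\tp(\bar a)$. The statement $W_i=\tp(\bar a)$ is $\Pi^0_2(C)$, so $e\le_T\emptyset''$.

Let $D$ be a graph on $\{0,\dots,d-1\}$ and let $i\le d$. Write $D^i$ for the existential formula saying that $x_0,\dots,x_{i-1}$ extends to a tuple $x_0,\dots,x_{d-1}$ for which $j\mapsto x_j$ is an embedding of $D$. A \emph{state} consists of such a $D$, a tuple $\bar a\in\omega^d$, and indices $e_0,\dots,e_d$ such that
\[e_0=e(\emptyset)\qquad\text{and}\qquad D^i\in W_{e_i}\ \text{ for all } i\le d.\]
We identify states with their codes. The set of states is computable from $\emptyset'$.

For a state $u$, let $i(u)$ be the largest $i\le d$ such that $e_j=e(\bar a\res j)$ for all $j\le i$. Then $\bar a\res i(u)$ extends to an embedding of $D$ into $\mc G$. Take the first such embedding, and append the least vertex outside its range to obtain a tuple $\bar c$. Let $N(u)$ be the state consisting of the graph induced by $\bar c$, the tuple $\bar c$, and the indices $e(\bar c\res j)$. Then $N\le_T\emptyset''$.

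Fix $\emptyset'$-computable approximations $e^t$ and $N^t$ converging to $e$ and $N$, with $e^t(\emptyset)=e(\emptyset)$. Define $i^t(u)$ like $i(u)$, using $e^t$ in place of $e$. Say that $t$ is \emph{acceptable} for $u$ if
\begin{itemize}
\item $N^t(u)$ is a state whose graph properly extends the graph of $u$, and
\item $N^t(u)$ and $u$ have the same first $i^t(u)$ tuple entries and the same first $i^t(u)+1$ indices.
\end{itemize}
Let $m(s)$ be the least number such that the following holds for all states $u\le s$ and all $t\ge m(s)$: $N^t(u)=N(u)$, and $e^t$ agrees with $e$ on all initial segments of the tuples of $u$ and of $N(u)$. Then $m$ is nondecreasing, $m\le_T\emptyset''$, and every $t\ge m(u)$ is acceptable for $u$. Put
\[r(s)=\max\{N^t(u): u\le s\text{ is a state and } t\le m(s)\},\qquad h(s)=m(r(s)),\]
where $\max\emptyset=0$.

Suppose that $Y\ge_T\emptyset'$ computes a function $g$ not dominated by $h$. We may take $g$ to be nondecreasing. Let $u_0$ be the state with the empty graph. Given $u_k$, let $t_k$ be the least number acceptable for $u_k$ that is at least $g(u_k)$ and at least every earlier $t_j$. Let $u_{k+1}=N^{t_k}(u_k)$. The graphs of these states increase to a $Y$-computable graph $\mc H$ on $\omega$. In particular the states are distinct, so $u_k\to\infty$.

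Call $k$ \emph{exact} if $t_k\ge m(u_k)$. Suppose that only finitely many $k$ are exact. For large $s$, let $k$ be the last number with $u_k\le s$. Neither $k$ nor $k+1$ is exact. Hence $s<u_{k+1}\le r(s)$, and
\[g(s)\le g(u_{k+1})\le t_{k+1}<m(u_{k+1})\le h(s).\]
This contradicts the choice of $g$, so infinitely many $k$ are exact.

If $k$ is exact, then $u_{k+1}=N(u_k)$. Its tuple $\bar c$ embeds its graph into $\mc G$, and its indices are the correct ones. Moreover $e^t$ is correct on the initial segments of $\bar c$ for all $t\ge t_k$. By induction and acceptability, every later state begins with $\bar c$ and with these indices. So the tuples produced at exact steps form a chain, whose union embeds $\mc H$ into $\mc G$. Each exact step raises the least vertex missing from the range, so the embedding is an isomorphism.
\end{proof}

\begin{cor}\label{dominated}
Let $I$ be a countable ideal with $\dg 0'\in I$ and $\dg 0''\notin I$. If the complement of $I$ is a degree spectrum, then some $h\le_T\emptyset''$ dominates every function whose degree is in $I$.
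\end{cor}

\begin{proof}
Let the complement of $I$ be the degree spectrum of the graph $\mc G$, which has c.e.\ types by Lemma~\ref{cetypes}. By finite extensions with oracle $\emptyset''$, alternating between the two lists of requirements, build $C_0\le_T\emptyset''$ such that both $C_0$ and $C_1=C_0\mathbin\triangle\emptyset''$ are $2$-generic. Every $2$-generic set $G$ satisfies $G''\equiv_T G\oplus\emptyset''$ \cite{Joc80}, so $C_i''\le_T\emptyset''$.

Since $C_0\oplus C_1\ge_T\emptyset''$, one of the $C_i$ has degree outside $I$, and so computes a copy of $\mc G$. Let $h$ be given by Theorem~\ref{escape}. If $g$ has degree in $I$, then $g\oplus\emptyset'$ computes no copy of $\mc G$. So $h$ dominates $g$.
\end{proof}

The second construction yields the counterexample below $\dg 0'$. As with Kalimullin's counterexample \cite{Kal08b}, the aim is to build a set $A$ that copies the structures of a set $C$ without computing $C$. The underlying forcing, and its link with enumeration reducibility to existential types, go back to Richter \cite{Ric81} and Knight \cite{Kni86}. An oracle for $C'$ cannot decide which structures are dangerous to copy. We get around this by suspending the copying of a structure for as long as it looks dangerous.

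\begin{thm}\label{copying}
For every noncomputable set $C$ there is an $A\le_T C'$ with $C\nleq_T A$ that computes a copy of every $C$-computable graph with c.e.\ types.
\end{thm}

\begin{proof}
Let $\mc G_e$ be the largest initial part of $\omega$ on which the $e$th program with oracle $C$ describes a graph. We always include the vertex $0$. Name the vertices of $\mc G_e$ by natural numbers, with repetitions allowed, through a uniformly $C$-computable enumeration. The atomic diagram of a tuple of names, including its equalities, is then uniformly $C$-computable. Its existential type is uniformly c.e.\ in $C$.

Call a finite set $S\subseteq\omega$ \emph{safe} if, for every enumeration operator $\Gamma$ and every choice of tuples $\bar a_e$ from $\mc G_e$ for $e\in S$,
\[\Gamma\Big(\bigoplus_{e\in S}\tp(\bar a_e)\Big)\ne C\oplus\overline C.\]
The empty set is safe because $C$ is not computable. If $S$ is safe and $\mc G_e$ has c.e.\ types, then $S\cup\{e\}$ is safe, since a c.e.\ set can be absorbed into $\Gamma$. The displayed inequality is $\Sigma^0_1(C')$, so safety is $\Pi^0_2(C')$. Fix a $C'$-computable function $\ell(S,s)$, nondecreasing in $s$, that is unbounded in $s$ exactly when $S$ is safe.

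\medskip\noindent\emph{Setup.}
We build $A\in\omega^\omega$ by finite extensions, and write $\sigma$ for the current initial segment. A value $0$ is a blank. A value $1+\langle i,D\rangle$ is an \emph{entry} $D$ in \emph{column} $i$.

Strategies are the strings $\nu\in\{\infty,\fin\}^{<\omega}$, with $\infty$ to the left of $\fin$. Write $\mu\prec\nu$ if $\mu$ is a proper initial segment of $\nu$ or lies to its left. This is a linear order. Say that $\mu$ is \emph{active for} $\nu$ if $\mu^\frown\infty\subseteq\nu$, and put
\[S(\nu)=\{|\mu|:\mu\text{ is active for }\nu\}.\]
A strategy $\mu$ may own a column, in which case it also has a tuple $\bar a_\mu$ of names in $\mc G_{|\mu|}$. We maintain the following invariant.
\begin{itemize}
\item[$(*)$] The entries of $\sigma$ in the column of $\mu$ are, in order, the atomic diagrams of the nonempty initial segments of $\bar a_\mu$.
\end{itemize}
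At a given moment, a string $\rho\supseteq\sigma$ is \emph{$\nu$-admissible} if each $\mu\prec\nu$ that owns a column satisfies the following.
\begin{itemize}
\item If $\mu$ is active for $\nu$, then $(*)$ holds for $\rho$ and some extension of $\bar a_\mu$.
\item If $\mu$ is not active for $\nu$, then $\rho$ adds no entry to the column of $\mu$.
\end{itemize}
The first clause says that a certain existential formula, read off from $\rho$, belongs to $\tp(\bar a_\mu)$. So the set of $\nu$-admissible strings is enumeration reducible to the join of the types $\tp(\bar a_\mu)$ for $\mu$ active for $\nu$. In particular, it is uniformly c.e.\ in $C$.

\medskip\noindent\emph{Construction.}
At stage $s$, append a blank to $\sigma$. Then visit strategies of lengths $0,\dots,s$, starting at the empty string. A visited strategy $\nu$ of length $e$ proceeds as follows.
\begin{enumerate}
\item If no strategy of length $e$ has yet diagonalized, ask $C'$ whether there are a $\nu$-admissible $\rho$ and an $n$ with $\Phi_e^\rho(n){\downarrow}\ne C(n)$. If there are, then $\nu$ \emph{diagonalizes}. Replace $\sigma$ by such a $\rho$, and extend the tuples of the strategies active for $\nu$ so as to restore $(*)$. Take away the columns of all $\mu\succeq\nu$, and end the stage.
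\item If $\nu$ did not diagonalize and owns no column, give it the empty tuple and a column that has never been owned and has no entry in $\sigma$.
\item If $\ell(S(\nu)\cup\{e\},s)$ exceeds the number of times that $\nu$ has had outcome $\infty$, then $\nu$ has outcome $\infty$. In this case, append to $\bar a_\nu$ the least name not in it, and append the corresponding entry to $\sigma$. Otherwise $\nu$ has outcome $\fin$. The next strategy is $\nu$ followed by its outcome.
\end{enumerate}
These steps preserve $(*)$, and $A\le_T C'$.

\medskip\noindent\emph{Verification.}
Let $\nu_0$ be the empty string. Let $\nu_{e+1}=\nu_e{}^\frown\infty$ if $S(\nu_e)\cup\{e\}$ is safe, and let $\nu_{e+1}=\nu_e{}^\frown\fin$ otherwise. There is at most one diagonalization of each length. By induction, $S(\nu_e)$ is safe, $\nu_e$ is visited infinitely often, and only finitely many stages visit a strategy to the left of $\nu_e$. Hence there are only finitely many diagonalizations by strategies $\mu\preceq\nu_e$, and $\nu_e$ eventually owns one column forever.

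Suppose that $\mc G_e$ has c.e.\ types. Then $\nu_e$ has outcome $\infty$ infinitely often, so its tuple grows to a sequence that contains every name. By $(*)$, $A$ computes the atomic diagram of this sequence. Deleting repeated vertices gives an $A$-computable copy of $\mc G_e$.

Finally, suppose that $\Phi_e^A=C$, and let $\nu=\nu_e$. No strategy of length $e$ ever diagonalizes. Consider a visit to $\nu$ after which no strategy to its left is visited and no $\mu\prec\nu$ diagonalizes. From then on, no $\mu\prec\nu$ gains or loses a column. The column of such a $\mu$ can receive an entry only at a stage that visits $\mu^\frown\infty$. Unless $\mu$ is active for $\nu$, the string $\mu^\frown\infty$ lies to the left of $\nu$, so this never happens. Together with $(*)$, this shows that every initial segment of $A$ that extends the current $\sigma$ is $\nu$-admissible at this visit.

Since $\nu$ does not diagonalize, no admissible string computes a wrong value of $C$. Thus $C(n)=b$ if and only if $\Phi_e^\rho(n){\downarrow}=b$ for some $\rho$ that is $\nu$-admissible at this visit. So $C\oplus\overline C$ is enumeration reducible to the join of the types $\tp(\bar a_\mu)$ for $\mu$ active for $\nu$. This contradicts the safety of $S(\nu)$.
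\end{proof}

\section{The method of Belligerent Trees}

In this section we prove Theorem~\ref{tree}. We first define the tree and show that no member of $\mc F$ computes it. We then build it from an arbitrary set outside $\mc F$. Fix $V$ and $\mc F$ as in the theorem, and write $\mc F=\bigcup_n F_n$, where the $F_n$ are uniformly $\Pi^0_1(V')$ classes.

\subsection{The tree}
A \emph{condition} is a finite partial function $p$ from $\omega$ to $\{0,1\}$, and $[p]$ is the set of its extensions in $2^\omega$. Two conditions are \emph{compatible} if their union is a function. Call $p$ \emph{$n$-good} if $[p]\cap F_n=\emptyset$. Any extension of an $n$-good condition is $n$-good.

Every condition $p$ has an $n$-good extension. Otherwise $[p]\subseteq F_n$, because $F_n$ is closed. Then $\mc F$ would contain a finite variant of every set, and hypothesis (2) would give $\mc F=2^\omega$.

\begin{defn}
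The root of $\mc M$ is the empty sequence, which we place at level $-1$. The nodes at level $n\ge0$ are the sequences
\[\big((p_0,i_0),\dots,(p_n,i_n)\big)\]
such that $p_0\subseteq\dots\subseteq p_n$ and, for each $m\le n$, we have that $i_m\in\omega$, $p_m$ is $m$-good, and $m\in\dom p_m$. This node has color $p_n(n)$. Its children are its extensions at level $n+1$.
\end{defn}

The conditions are not part of the language. They show only in the existential types, where $p_n$ restricts the colors of the descendants of a node.

\begin{lem}\label{reading}
No $Z\in\mc F$ computes a copy of $\mc M$.
\end{lem}

\begin{proof}
Every node has a child, so a copy of $\mc M$ computes an infinite path from its root. Let $G(n)$ be the color at level $n$ of this path. Under an isomorphism with $\mc M$, the path gives conditions $p_0\subseteq p_1\subseteq\cdots$ with $p_n(n)=G(n)$. Hence $G=\bigcup_np_n$. Since $p_n$ is $n$-good, $G\notin F_n$ for every $n$. So every copy computes a set outside $\mc F$, and hypothesis (2) finishes the proof.
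\end{proof}

\subsection{Approximating goodness}
By compactness, the relation ``$p$ is $n$-good'' is c.e.\ in $V'$. For $V=\emptyset'$, this is the $\Sigma^0_3$ information to be compressed. Fix a set $R$, c.e.\ in $V$, such that $p$ is $n$-good if and only if $(n,p,k)\notin R$ for some $k$. Define
\[B(n,p,j)\iff (n,q,k)\in R\text{ for all } q\subseteq p\text{ and all } k\le j.\]
Then $B$ is c.e.\ in $V$, and it has the following two properties.
\begin{itemize}
\item[(B1)] If $p$ is not $n$-good, then $B(n,p,j)$ holds for all $j$.
\item[(B2)] If $p$ is $n$-good, then there is a $k$ such that $B(n,q,j)$ fails for all $q\supseteq p$ and all $j\ge k$.
\end{itemize}

Since $V$ is c.e., positive answers from $V$ can be confirmed by waiting. So there is a c.e.\ set of quadruples $(n,p,j,D)$, with $D$ finite, such that $B(n,p,j)$ holds if and only if the set contains some $(n,p,j,D)$ with $D\cap V=\emptyset$. We call such a quadruple a \emph{certificate} for $(n,p,j)$. It is \emph{true} if $D\cap V=\emptyset$. It is \emph{valid at stage $s$} if it has been enumerated by stage $s$ and no element of $D$ has entered $V$ by stage $s$. A true certificate, once valid, stays valid. Any other certificate is valid at only finitely many stages. We order certificates by when they are enumerated.

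\subsection{Building a copy}
Fix $X\notin\mc F$, and a computable injection $\pi\colon\omega^2\to\omega$ with $\pi(x,s)>s$. We build a colored tree $\mc N$ in stages, starting with its root and numbering nodes in order of creation.

Each node $x$ other than the root is created with a level $n_x$, a number $k_x$, and a condition $q_x$ with $n_x\in\dom q_x$, called its \emph{base}. Its color is $q_x(n_x)$. These data never change.

At each moment $x$ also carries a finite stack of \emph{pins}, at heights $0,\dots,j-1$ for some $j\ge0$. The pin at height $i$ has a position $m_i$ and a certificate. For $i\le j$, put
\[q_x^i=q_x\cup\{(m_0,X(0)),\dots,(m_{i-1},X(i-1))\}.\]
We call $q_x^j$ the \emph{demand} of $x$. The \emph{current condition} of $x$ is the union of the demands of $x$ and its ancestors. The root makes no demand.

\medskip
Stage $s$ has two steps.
\begin{enumerate}
\item For each existing node $x$ other than the root, remove the lowest pin whose certificate is no longer valid, if there is one, together with all pins above it. Suppose that $j$ pins remain. If there is a valid certificate for $(n_x,q_x^j,k_x+j)$, place a pin at height $j$ with the least such certificate and with position $\pi(x,s)$.
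\item Let $y$ range over the nodes that existed at the start of the stage, and let $n-1$ be the level of $y$. Consider each $k\le s$ and each condition $q$ that is compatible with the current condition of $y$ and has $n\in\dom q\subseteq\{0,\dots,s\}$. Create a child of $y$ at level $n$ with number $k$, base $q$, and no pins.
\end{enumerate}

Each stage creates finitely many nodes, and $\mc N$ is computable uniformly from $X$. Current conditions are always functions. Indeed, a new pin has a position that no other pin has used and that lies outside the domain of every existing base. A new base is compatible with the current condition of the parent.

Call a pin \emph{permanent} if it is never removed. The pins below a permanent pin are permanent, and the certificate of a permanent pin is true. For the rest of the section, $q_x^j$ refers to the first $j$ permanent pins of $x$. The next lemma is where the compression is paid for.

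\begin{lem}\label{finitepins}
Each node has only finitely many permanent pins.
\end{lem}

\begin{proof}
Suppose that $x$ has permanent pins at all heights, with positions $m_0,m_1,\dots$. Their certificates are true, so $B(n_x,q_x^j,k_x+j)$ holds for every $j$. By (B2), no $q_x^j$ is $n_x$-good. By compactness, there is a set
\[Z\in F_{n_x}\cap\bigcap_j[q_x^j].\]
Thus $Z\in\mc F$ and $Z(m_j)=X(j)$ for all $j$.

We compute $X$ from $Z\oplus V$, using as finite parameters $x$, $n_x$, $k_x$, $q_x$, and the stage at which $x$ was created. Suppose that we know $X\res j$ and the first $j$ permanent pins, together with the stages at which they were placed. Then we know $q_x^j$. After the last of these stages, or after the creation of $x$ if $j=0$, the placing and removal of pins at height $j$ depends only on which certificates for $(n_x,q_x^j,k_x+j)$ are valid. So we can simulate it with no further knowledge of $X$. Using $V$, find the first pin in this simulation that has a true certificate. This is the permanent pin at height $j$. Its position is $m_j$, and $X(j)=Z(m_j)$.

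Hence $X\le_T Z\oplus V$. Hypothesis (2) gives $X\in\mc F$, a contradiction.
\end{proof}

\begin{lem}\label{goodlimit}
If $x$ has exactly $j$ permanent pins, then $q_x^j$ is $n_x$-good.
\end{lem}

\begin{proof}
Suppose not. By (B1), there is a least true certificate $c$ for $(n_x,q_x^j,k_x+j)$. At all late stages, the $j$ permanent pins are in place and $c$ is the least valid certificate for this triple. No pin at height $j$ is permanent, so at some such stage exactly $j$ pins remain after the removals. A pin with certificate $c$ is then placed at height $j$. It is never removed, a contradiction.
\end{proof}

Let $j_y$ be the number of permanent pins of $y$. Let $p_x$ be the union of the conditions $q_y^{j_y}$, where $y$ ranges over $x$ and its ancestors other than the root. For the root, $p_x=\emptyset$. At late stages $p_x$ is contained in the current condition of $x$, so $p_x$ is a condition. If $x$ is a child of $y$, then $p_x\supseteq p_y$, the color of $x$ is $p_x(n_x)$, and $p_x$ is $n_x$-good by Lemma~\ref{goodlimit}. So every child in $\mc N$ is of a kind allowed in $\mc M$. It remains to see that every allowed kind occurs.

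\begin{lem}\label{allchildren}
Let $y$ be a node of $\mc N$ at level $n-1$. Let $q\supseteq p_y$ be $n$-good, with $n\in\dom q$. Then $y$ has infinitely many children $x$ with $p_x=q$.
\end{lem}

\begin{proof}
Since $\pi$ is injective, only finitely many pins ever have a position in $\dom q$. At all late stages, those among them that are not permanent have been removed. Then $q$ is compatible with the current condition of $y$.

By (B2), choose $k$ such that $B(n,q,k)$ fails. At every late stage, $y$ receives a new child $x$ with base $q$ and number $k$. There is no true certificate for $(n,q,k)$, so $x$ has no permanent pins. Thus $p_x=p_y\cup q=q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tree}]
By Lemma~\ref{reading}, no member of $\mc F$ computes a copy of $\mc M$. For $X\notin\mc F$, we define an isomorphism from $\mc N$ to $\mc M$ level by level. It sends the root to the root, and each other node $x$ to a node whose last condition is $p_x$.

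Suppose that $y$, at level $n-1$, has been mapped. The children of $y$ and the children of its image carry the same conditions, namely the $n$-good $q\supseteq p_y$ with $n\in\dom q$. Each such $q$ occurs countably infinitely often on both sides, by Lemma~\ref{allchildren} and the definition of $\mc M$. Match the children by a bijection that respects these conditions. It also respects colors.

For the relativized statement, $Y$ enumerates $V$ and the certificates, so $\mc N\le_T X\oplus Y$. The simulation in Lemma~\ref{finitepins} now uses $Y$, which $V$ computes. Nothing else changes.
\end{proof}

\section{Applications}

To apply the Belligerent Tree Theorem to an ideal, one chooses a c.e.\ set $V$ in the ideal and checks that the sets in the ideal form a $\Sigma^0_2(V')$ class. Hypothesis (2) is then automatic. For principal ideals we use the following form of a familiar link between double jumps and uniform listings; see \cite{Joc72}.

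\begin{lem}\label{listing}
If $A\le_T V'$ and $A''\le_T V''$, then $\{X:X\le_T A\}$ is a $\Sigma^0_2(V')$ class.
\end{lem}

\begin{proof}
The set of $e$ for which $\Phi_e^A$ is total and $\{0,1\}$-valued is computable from $V''$. So it has the form $\{e:\exists k\,\forall t\,P(e,k,t)\}$ with $P\le_T V'$. Let $F_{e,k}$ be the class of all $X$ such that $\forall t\,P(e,k,t)$ holds and $X$ agrees with $\Phi_e^A$ wherever the latter converges. Since $A\le_T V'$, these are uniformly $\Pi^0_1(V')$ classes. Each is either empty or equal to $\{\Phi_e^A\}$, and every $A$-computable set lies in one of them.
\end{proof}

\begin{thm}\label{lowtwo}
Let $\dg v$ be a c.e.\ degree. If $\dg v\le\dg a\le\dg v'$ and $\dg a''=\dg v''$, then $\dg a$ is a Kalimullin degree. In particular, every low$_2$ degree below $\dg 0'$ is a Kalimullin degree.
\end{thm}

\begin{proof}
Take $A\in\dg a$ and a c.e.\ set $V\in\dg v$. The class $\{X:X\le_T A\}$ satisfies hypothesis (1) of Theorem~\ref{tree} by Lemma~\ref{listing}. It satisfies hypothesis (2) because $V\le_T A$.
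\end{proof}

\subsection{Lower cones and ideals above the halting problem}
We now prove the two parts of Theorem~\ref{MainAbove}.

\begin{thm}\label{ideals}
Let $I$ be the ideal generated by $\dg 0'$ and the degrees of a uniformly $\dg 0''$-computable sequence of sets. The following are equivalent:
\begin{enumerate}
\item the complement of $I$ is a degree spectrum;
\item some $h\le_T\emptyset''$ dominates every function whose degree is in $I$;
\item the sets whose degrees are in $I$ form a $\Sigma^0_2(\emptyset'')$ class.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). If $\dg 0''\in I$, then $I$ is the lower cone of $\dg 0''$, contrary to Theorem~\ref{known}. So $\dg 0''\notin I$, and Corollary~\ref{dominated} gives (2).

Assume (2). Let $A_n$ be the join of $\emptyset'$ and the first $n$ sets of the sequence. Let $F_{n,e,k}$ be the class of all $X$ such that, for every $m$, the computation $\Phi_e^{A_n}(m)$ halts within $h(m)+k$ steps with output $X(m)$. These are uniformly $\Pi^0_1(\emptyset'')$ classes, and their members have degrees in $I$. Conversely, let $X=\Phi_e^{A_n}$. The running time of this reduction is an $A_n$-computable function, so $h$ dominates it. Hence $X\in F_{n,e,k}$ for some $k$, and (3) follows.

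Finally, (3) implies (1) by Theorem~\ref{tree} with $V=\emptyset'$.
\end{proof}

\begin{cor}\label{interval}
A degree $\dg a$ with $\dg 0'\le\dg a\le\dg 0''$ is a Kalimullin degree if and only if $\dg a''=\dg 0'''$.
\end{cor}

\begin{proof}
If $\dg a''=\dg 0'''$, apply Theorem~\ref{lowtwo} with $\dg v=\dg 0'$.

The converse is Theorem~\ref{known}, and it can also be read off from Theorem~\ref{ideals}. Let $A\in\dg a$, and let $h\le_T\emptyset''$ dominate every $A$-computable function. Then $\Phi_e^A$ is total if and only if there is a $k$ such that each $\Phi_e^A(m)$ halts within $h(m)+k$ steps. So totality is $\Sigma^0_2(\emptyset'')$ as well as $\Pi^0_2(\emptyset'')$, and $A''\le_T\emptyset'''$.
\end{proof}

\subsection{Lower cones below the halting problem}
The following completes the proof of Theorem~\ref{MainBelow}.

\begin{thm}\label{deltatwo}
There is a degree $\dg a\le\dg 0'$ that is not a Kalimullin degree. Moreover, $\dg a'=\dg v'$ for some Kalimullin degree $\dg v\le\dg 0'$.
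\end{thm}

\begin{proof}
Let $C$ be a noncomputable low set. Let $A\le_T C'\equiv_T\emptyset'$ be given by Theorem~\ref{copying}, and let $\dg a$ be its degree. Suppose that a graph $\mc G$ has degree spectrum $\{\dg x:\dg x\nleq\dg a\}$. By Lemma~\ref{cetypes}, $\mc G$ has c.e.\ types. Since $C\nleq_T A$, it has a $C$-computable copy. So $A$ computes a copy of $\mc G$, a contradiction.

The degree $\dg a'$ is c.e.\ in and above $\dg 0'$. By the Sacks jump theorem \cite{Sac63}, every such degree is the jump of a c.e.\ degree $\dg v$. Every c.e.\ degree is a Kalimullin degree, by \cite{Kal08a} or by Theorem~\ref{lowtwo}.
\end{proof}

\subsection{Other applications}
The relativized tree theorem gives degree spectra throughout the hyperarithmetic hierarchy.

\begin{cor}
Let $\alpha$ be a computable successor ordinal. If $\dg 0^{(\alpha+1)}\le\dg a\le\dg 0^{(\alpha+2)}$ and $\dg a''=\dg 0^{(\alpha+3)}$, then $\{\dg x:\dg x^{(\alpha)}\nleq\dg a\}$ is a degree spectrum.
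\end{cor}

\begin{proof}
Let $A\in\dg a$, $Y=\emptyset^{(\alpha)}$, and $V=Y'$. By Lemma~\ref{listing} and Theorem~\ref{tree}, there is a structure such that a set $Z\ge_T Y$ computes a copy of it if and only if $Z\nleq_T A$. Replace this structure by a graph with the same degree spectrum, and apply Theorem~\ref{friendly}. The result is as required, since $X^{(\alpha)}\ge_T Y$ for every $X$.
\end{proof}

\subsection{Optimality of the Belligerent Tree Theorem}
The degree of Theorem~\ref{deltatwo} rules out three natural improvements of our coding tool. The oracle must be paid back, no further jump can be compressed, and the oracle cannot be an arbitrary $\Delta^0_2$ set.

\begin{prop}
The unrelativized statement of Theorem~\ref{tree} becomes false under each of the following changes:
\begin{itemize}
\item hypothesis (2) is weakened to closure under $\le_T$;
\item hypothesis (1) is weakened to say that $\mc F$ is a $\Sigma^0_2(V'')$ class;
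\item $V$ is only required to be $\Delta^0_2$.
\end{itemize}
\end{prop}

\begin{proof}
Let $A\le_T\emptyset'$ be a set in the degree given by Theorem~\ref{deltatwo}, and let $\mc F=\{X:X\le_T A\}$. The conclusion of Theorem~\ref{tree} fails for $\mc F$. The classes
\[\{X:\forall m\ \Phi_e^A(m){\downarrow}=X(m)\}\]
are uniformly $\Pi^0_1(A')$. So $\mc F$ is a $\Sigma^0_2(A')$ class, and hence a $\Sigma^0_2(\emptyset'')$ class. It therefore satisfies the three modified sets of hypotheses with $V=\emptyset'$, $V=\emptyset$, and $V=A$, respectively.
\end{proof}

\end{document}
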